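\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Long hitting time and mixing on tori: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tau_r(x,x_0)$ be the first time at which the orbit of $x$ visits the ball of radius $r$ around $x_0$. Galatolo and Peterlongo proved that for translations of the two torus with intertwined denominators of convergents,
\[
\liminf_{r\to0}\frac{\log\tau_r(x,x_0)}{-\log r}
\]
is almost surely large, and can be infinite. We prove this in a few lines, from one triangle inequality and the convergence of $\sum m^{-2}$.

The argument applies directly to reparametrized flows. We also show, by a single integration by parts, that a flow of Fayad's type is mixing. This gives a self-contained construction of an analytic mixing map of the three torus with no logarithm law.
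\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $T$ be a map of a metric space preserving a probability measure $\mu$, and let $x_0$ be a target point. The hitting time of the ball $B_r(x_0)$ is
\[
\tau_r(x,x_0)=\min\{n\ge1: T^nx\in B_r(x_0)\},
\]
with $\min\emptyset=\infty$. Its growth is measured by the indicators
\[
\underline R(x,x_0)=\liminf_{r\to0}\frac{\log\tau_r(x,x_0)}{-\log r},\qquad
\overline R(x,x_0)=\limsup_{r\to0}\frac{\log\tau_r(x,x_0)}{-\log r}.
\]
In rapidly mixing systems both are almost surely equal to the local dimension of $\mu$, when it exists \cite{G}. For the lower indicator the same is true of every irrational rotation of the circle \cite{KS}. The main theorem of Galatolo and Peterlongo \cite{GP} shows that this logarithm law can fail in dimension two.

\bigskip\noindent\textbf{Theorem A.} \textit{Let $\gamma>1$, and let $\alpha,\alpha'$ be irrationals whose denominators of convergents satisfy
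\[
q_n'\ge q_n^{\gamma},\qquad q_{n+1}\ge (q_n')^{\gamma}
\]
for all large $n$. Let $T$ be the translation of $\T^2$ by $(\alpha,\alpha')$. Then for every $x_0$ we have $\underline R(x,x_0)\ge\gamma$ for Lebesgue almost every $x$. In particular, if the hypothesis holds for every $\gamma$, then $\underline R(x,x_0)=\infty$ almost everywhere.}\bigskip

Three routes to this statement are worth recalling.

\begin{itemize}
\item Circle rotations. The proof in \cite{GP} starts from the distribution of hitting times for a rotation. It covers the small radii by two interlaced families of intervals, whose endpoints are tuned so that several series converge.

\item Transference. Bugeaud and Laurent \cite{BL} express the almost sure exponent of inhomogeneous approximation through a uniform homogeneous exponent. Theorem A follows after estimating the latter and translating into hitting times. The relevant half of their proof uses best approximation vectors, their geometric growth, and an index chosen as a function of time and of two auxiliary exponents.

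\item Blocks of time. The closest argument to ours is due to Mussat \cite[\S\S2.2--2.5]{M}. He cuts time into blocks adapted to a sequence of integer vectors, confines each block to a strip, and balances the lengths of the blocks. The outcome is a series criterion, which also has a dyadic form, for targets of radius $n^{-1/\delta}$. Theorem A follows by checking the criterion for each $\delta<\gamma$ and again translating into hitting times.
\end{itemize}

The inequality at the centre of our proof, \eqref{strip} below, is not new. It is the classical duality inequality \cite[Chapter V]{C} used in \cite{BL} and \cite{M}. Galatolo, Rousseau and Saussol \cite[\S4.1]{GRS} use it, with inverse square weights as we do, to bound the upper indicator. (For an exact zero--one law, obtained by counting lattice points at dyadic times, see \cite{KN}.)

What we simplify is the rest of the argument. We fix the radii and the times in advance, independently of the angles and directly at the exponent $\gamma$. Arithmetic only has to supply one integer vector at each scale. There are then no blocks to balance, no growth estimate for approximations, no auxiliary exponent, and no translation into hitting times. The argument also works for maps that are not translations, which brings us to the principal application in \cite{GP}.

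\bigskip\noindent\textbf{Theorem B.} \textit{There is a real analytic diffeomorphism of $\T^3$, mixing for an invariant probability measure $\mu$ with positive analytic density, such that for every $x_0$ we have $\underline R(x,x_0)=\infty$ for $\mu$-almost every $x$.}\bigskip

In \cite{GP} this is deduced from Theorem A by means of Poincar\'e sections and Fayad's theorem on mixing reparametrizations \cite{F}. We use neither, and prove mixing in about a page.

The alternating frequencies are due to Yoccoz \cite{Y}. The flow is a slight variant of Fayad's, and the mechanism of alternating shear is his. Testing against coboundaries and integrating by parts is an idea of Forni and Ulcigrai \cite{FU}, developed in \cite{FFK} and applied to flows of this kind in \cite{AFK}. The proofs in \cite{F,AFK} pass to a special flow, partition it into intervals of uniform stretch, and control second derivatives on each interval. We choose the time windows so that the shear is uniformly asymptotic to a single sine. One integration by parts over the whole torus then replaces those steps.

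Section \ref{basic} fixes notation. Theorem A is proved in Section \ref{trans} and Theorem B in Section \ref{flows}. Section \ref{decay} is a complement, not used in either proof, with short arguments for the results of \cite{GP} on decay of correlations.

\section{Tori and continued fractions: basic facts}\label{basic}

We write $\|t\|$ for the distance from $t$ to $\Z$, and use the sup distance on $\T^d=\mathbb R^d/\Z^d$. For a nonzero $k\in\Z^d$, let $|k|$ be the sum of the absolute values of its entries. The map $x\mapsto k\cdot x$ is a $|k|$-Lipschitz homomorphism of $\T^d$ onto $\T^1$, so it sends Lebesgue measure to Lebesgue measure.

Let $p_n/q_n$ and $p_n'/q_n'$ be the convergents of $\alpha$ and $\alpha'$. We list them alternately, putting for $n\ge1$
\[
Q_{2n-1}=q_n,\quad Q_{2n}=q_n',\qquad
\varepsilon_{2n-1}=q_n\alpha-p_n,\quad \varepsilon_{2n}=q_n'\alpha'-p_n' .
\]
The hypothesis of Theorem A says that $Q_{j+1}\ge Q_j^\gamma$ for large $j$. The textbook inequalities for convergents \cite{K} read
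\begin{equation}\label{cf}
\frac1{2Q_{j+2}}<|\varepsilon_j|<\frac1{Q_{j+2}} .
\end{equation}
Only the upper bound is needed for Theorem A. In Section \ref{flows} we also use the best approximation property \cite{K}, in the form
\begin{equation}\label{best}
\|q\alpha'\|\ge\|q_{n-1}'\alpha'\|>\frac1{2q_n'}\qquad(0<|q|<q_n',\ n\ge2).
\end{equation}

\section{Long hitting time for translations}\label{trans}

If $k\cdot x$ hardly moves along orbits, then only the points of a thin strip can reach the target early. It is enough to have one such $k$ at each scale.

\begin{proposition}\label{key}
Let $T:\T^d\to\T^d$ be measurable and let $C,\gamma>0$. Suppose that for every large $H$ there is a nonzero $k\in\Z^d$ with
\[
|k|\le CH,\qquad \|k\cdot(Tx-x)\|\le CH^{-\gamma}\quad\text{for all }x.
\]
Then for every $x_0$ we have $\underline R(x,x_0)\ge\gamma$ for Lebesgue almost every $x$.
\end{proposition}

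\begin{proof}
For a large integer $m$, take the vector $k$ given by $H=2^m$, and put
\[
r_m=2^{-m}/m^2,\qquad N_m=2^{\gamma m}/m^2 .
\]
If $n=\tau_{r_m}(x,x_0)\le N_m$, then
\begin{equation}\label{strip}
\begin{split}
\|k\cdot(x-x_0)\|&\le\|k\cdot(x-T^nx)\|+\|k\cdot(T^nx-x_0)\|\\
&\le C2^{-\gamma m}N_m+C2^mr_m=2C/m^2 .
\end{split}
\end{equation}
So these $x$ form a set of measure at most $4C/m^2$. By the Borel--Cantelli lemma, almost every $x$ satisfies $\tau_{r_m}(x,x_0)>N_m$ for all large $m$. For such an $x$, large $m$ and $r_{m+1}<r\le r_m$,
\[
\frac{\log\tau_r(x,x_0)}{-\log r}\ge\frac{\log N_m}{-\log r_{m+1}}\longrightarrow\gamma .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem A]
Given a large $H$, let $j$ be the last index with $Q_j\le H$. Then $Q_{j+2}\ge Q_{j+1}^\gamma>H^\gamma$, so by \eqref{cf}
\begin{equation}\label{scale}
Q_j\le H,\qquad|\varepsilon_j|<H^{-\gamma}.
\end{equation}
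Take $k=(Q_j,0)$ if $j$ is odd and $k=(0,Q_j)$ if $j$ is even. Then $k\cdot(Tx-x)=\varepsilon_j$ modulo $1$, and Proposition \ref{key} applies with $C=1$.
\end{proof}

\begin{remark}
The proof gives a little more than the theorem: for almost every $x$ and all small $r$, we have $\tau_r(x,x_0)\ge c\,r^{-\gamma}|\log r|^{-2\gamma-2}$, with $c>0$ depending only on $\gamma$.
\end{remark}

\section{Reparametrized flows, hitting time and mixing}\label{flows}

Put
\[
v=(\alpha,\alpha',1),\qquad k_{2n-1}=(q_n,0,-p_n),\qquad k_{2n}=(0,q_n',-p_n'),
\]
so that $k_j\cdot v=\varepsilon_j$ and $|k_j|=O(Q_j)$. Let $\rho$ be a smooth positive function on $\T^3$ with integral $1$. The flow $\Phi_t$ of the vector field $v/\rho$ preserves $d\mu=\rho\,dx$, because $\operatorname{div}v=0$. It is given by
\begin{equation}\label{theta}
\Phi_t(x)=x+\theta v,\qquad\text{where}\quad\int_0^{\theta}\rho(x+sv)\,ds=t .
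\end{equation}
The function $\theta=\theta(x,t)$ is smooth, and $0\le\theta\le t/\min\rho$ for $t\ge0$.

\begin{corollary}\label{hit}
If $(\alpha,\alpha')$ satisfies the hypothesis of Theorem A, then for every such $\rho$ and every $x_0$, the map $\Phi_1$ has $\underline R(x,x_0)\ge\gamma$ for almost every $x$.
\end{corollary}

\begin{proof}
We have $\|k_j\cdot(\Phi_1x-x)\|\le|\varepsilon_j|/\min\rho$. Apply Proposition \ref{key} with $k=k_j$, where $j$ is as in \eqref{scale}.
\end{proof}

We now choose the angles and the density. Following \cite{Y,F}, assume that
\begin{equation}\label{fast}
Q_{j+1}\ge e^{3Q_j}\qquad\text{for all }j\ge j_0 .
\end{equation}
Such pairs exist: choose the partial quotients of $\alpha$ and $\alpha'$ alternately, each one large enough. Set
\[
\rho(x)=1+\sum_{l\ge j_0}e^{-Q_l}\cos(2\pi k_l\cdot x).
\]
This function is real analytic and has integral $1$. It exceeds $1/3$, since $\sum_{n\ge1}e^{-n}<2/3$. Thus $\theta\le3t$.

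\begin{theorem}\label{mix}
With these choices, the flow $\Phi_t$ is mixing with respect to $\mu$.
\end{theorem}

We need two lemmas. The first says that $v$ has no resonances, and the second computes the shear.

\begin{lemma}\label{indep}
We have $\xi\cdot v\ne0$ for every nonzero $\xi\in\Z^3$.
\end{lemma}

\begin{proof}
Suppose that $a\alpha+b\alpha'+c=0$ with $(a,b,c)\in\Z^3$ nonzero. Since $\alpha$ is irrational, $b\neq0$. For large $n$ we have $0<|b|q_n<q_n'$, so \eqref{best} and \eqref{cf} give
\[
\frac1{2q_n'}<\|bq_n\alpha'\|=\|aq_n\alpha\|\le\frac{|a|}{q_{n+1}} .
\]
This contradicts \eqref{fast}.
\end{proof}

For large $t$, define $j\ge j_0$ by
\[
e^{2Q_j}\le t<e^{2Q_{j+1}} .
\]
Let $\partial$ denote $\partial/\partial x_1$ if $j$ is odd and $\partial/\partial x_2$ if $j$ is even, and put
\[
M=tQ_je^{-Q_j},\qquad S(x)=\sin(2\pi k_j\cdot x).
\]
Note that $Q_j/M\le e^{-Q_j}\to0$. In the rest of this section, $o(1)$ refers to $t\to\infty$ and is uniform in $x$.

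\begin{lemma}\label{shear}
We have $\rho(\Phi_tx)\,\partial\theta(x,t)=2\pi M\,(S(x)+o(1))$.
\end{lemma}

\begin{proof}
Integrating \eqref{theta} term by term gives
\[
|t-\theta|\le\sum_{l\ge j_0} e^{-Q_l}\min(3t,1/|\varepsilon_l|)=o(t),
\]
by dominated convergence. So $\theta=t(1+o(1))$.

Next we differentiate \eqref{theta}. The terms of $\rho$ with $l\not\equiv j \pmod 2$ are killed by $\partial$, hence
\[
\rho(\Phi_tx)\,\partial\theta=2\pi\sum_{\substack{l\ge j_0\\ l\equiv j\ (\mathrm{mod}\ 2)}}Q_le^{-Q_l}I_l,
\qquad I_l=\int_0^\theta\sin\bigl(2\pi(k_l\cdot x+\varepsilon_ls)\bigr)\,ds .
\]
There are three kinds of terms.
\begin{itemize}
\item If $l\le j-2$, then $|I_l|\le1/(\pi|\varepsilon_l|)\le Q_{l+2}\le Q_j$ by \eqref{cf}. These terms add up to $O(Q_j)=o(M)$.
\item If $l\ge j+2$, then $|I_l|\le3t$. These terms add up to $O(tQ_{j+2}e^{-Q_{j+2}})=o(M)$.
\item If $l=j$, then $|\varepsilon_j|\theta\le3t/Q_{j+2}\le3e^{-Q_{j+1}}\to0$ by \eqref{cf} and \eqref{fast}. Hence $I_j=\theta(S+o(1))=t(S+o(1))$, and this term gives $2\pi M(S+o(1))$.\qedhere
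\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{mix}]
Fix a nonzero $\xi\in\Z^3$, and let $F(x)=e^{2\pi i\xi\cdot x}$ and $f=F/\rho$. By Fourier expansion, these functions $f$ span a dense subspace of the functions of mean zero in $L^2(\mu)$. Since $\Phi_t$ preserves $\mu$, it is therefore enough to show that for every smooth $G$
\begin{equation}\label{goal}
\int (f\circ\Phi_t)\,G\,dx\longrightarrow0 .
\end{equation}

We have $F\circ\Phi_t=e^{2\pi i(\xi\cdot x+\theta\,\xi\cdot v)}$, so Lemma \ref{shear} gives
\[
\frac1M\,\partial(F\circ\Phi_t)=4\pi^2i\,(\xi\cdot v)\,S\,(f\circ\Phi_t)+o(1).
\]
Fix $\delta>0$ and multiply by $GS/(S^2+\delta)$. This factor is $O(1)$ and its derivative is $O(Q_j)$, with constants depending only on $G$ and $\delta$. Integrate over $\T^3$. After an integration by parts, the left side is $O(Q_j/M)=o(1)$. As $\xi\cdot v\ne0$ by Lemma \ref{indep}, we obtain
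\[
\int(f\circ\Phi_t)\,G\,\frac{S^2}{S^2+\delta}\,dx\longrightarrow0 .
\]
This integral differs from the one in \eqref{goal} by at most
\[
\sup|f|\,\sup|G|\int\frac{\delta\,dx}{S^2+\delta}
=\sup|f|\,\sup|G|\int_0^1\frac{\delta\,du}{\sin^2(2\pi u)+\delta}.
\]
The last expression does not depend on $t$ and tends to $0$ with $\delta$. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem B]
The map $\Phi_1$ is an analytic diffeomorphism, and it is mixing by Theorem \ref{mix}. By \eqref{fast}, Corollary \ref{hit} applies for every integer $\gamma\ge2$.
\end{proof}

\section{Hitting time and decay of correlations}\label{decay}

As in \cite{GP}, correlations are said to decay with exponent $p$ if, for all Lipschitz $f,g$,
\[
\Bigl|\int (f\circ T^n)\,g\,d\mu-\int f\,d\mu\int g\,d\mu\Bigr|\le\|f\|_{\rm Lip}\|g\|_{\rm Lip}\Psi(n),
\qquad\frac{-\log\Psi(n)}{\log n}\to p .
\]
The type of an irrational $\omega$ is the supremum of the $\beta$ such that $\|q\omega\|\le q^{-\beta}$ for infinitely many $q$. The slowly moving functions $k\cdot x$ used above also bound $p$ directly.

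\begin{proposition}\label{slow}
Let $T$ be the time one map of a reparametrization, with smooth positive speed, of the translation flow on $\T^d$ with direction $(v_1,\dots,v_{d-1},1)$. Let $\mu$ be its invariant probability measure with density inversely proportional to the speed. If $v_1$ has type $\gamma$ and correlations decay with exponent $p$, then $p\le2/\gamma$.
\end{proposition}

\begin{proof}
Let $0<\beta<\gamma$, and take integers $q,b$ with $q$ large and $|qv_1-b|\le q^{-\beta}$. The function $f(x)=e^{2\pi i(qx_1-bx_d)}$ has Lipschitz norm $O(q)$, and $\int f\,d\mu\to0$ by the Riemann--Lebesgue lemma. For a small constant $c>0$ and $n=\lfloor cq^\beta\rfloor$, we have $|f\circ T^n-f|\le1/2$, so $|\int(f\circ T^n)\bar f\,d\mu|\ge1/2$. Hence $q^2\Psi(n)$ is bounded away from zero, and $p\le2/\beta$.
\end{proof}

For directions normalized in this way, as in \cite[\S5]{GP}, this improves the bound $(2d+2)/(\gamma-d)$ of \cite[Theorem D]{GP}. Under \eqref{fast} the angle $\alpha$ has infinite type, so the map of Theorem B is not polynomially mixing.

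The remaining result is \cite[Theorem C]{GP}. We keep the second moment method of that paper, but apply it to a Lipschitz function instead of the indicator of a ball. No estimate on annuli is then needed.

\begin{proposition}\label{upper}
Suppose that correlations decay with exponent $p>0$, and that $\mu(B_r(x_0))\asymp r^d$ for small $r$, where $d>0$. Then for almost every $x$
\[
d\le\overline R(x,x_0)\le d+\frac{2d+2}{p}.
\]
\end{proposition}

\begin{proof}
Fix $0<s<p$ and $\eta>0$. Let $0\le f\le1$ be equal to $1$ on $B_{r/2}(x_0)$ and to $0$ off $B_r(x_0)$, with Lipschitz norm $O(1/r)$. Then $a=\int f\,d\mu\asymp r^d$. The covariance of $f$ and $f\circ T^n$ is at most $a$ for all $n$, and is $O(r^{-2}L^{-s})$ for $n\ge L$. The sum $\sum_{n=1}^Nf\circ T^n$ has mean $Na$ and vanishes where $\tau_r>N$. So Chebyshev's inequality gives
\[
\mu\{\tau_r>N\}\le\frac{2L}{Na}+O\Bigl(\frac1{r^2L^sa^2}\Bigr).
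\]
For $L=\lceil r^{-(2d+2+\eta)/s}\rceil$ and $N=\lceil Lr^{-d-\eta}\rceil$, this is $O(r^\eta)$. By invariance, also
\[
\mu\{\tau_r\le r^{\eta-d}\}\le r^{\eta-d}\mu(B_r(x_0))=O(r^\eta).
\]
Apply the Borel--Cantelli lemma along $r=2^{-m}$, and pass to all radii by the monotonicity of $\tau_r$. Then let $\eta\to0$ and $s\to p$ along sequences.
\end{proof}

\end{document}
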